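\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\Uo}{\mathring{U}}
\newcommand{\be}{{\bf e}}
\newcommand{\bm}{{\bf m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[Higher level $q$-oscillator representations]
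{Irreducibility and characters of higher level $q$-oscillator representations: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{quantum affine superalgebra; $q$-oscillator representation; fusion construction; orthogonal invariants}

\begin{abstract}
We give a short proof of the theorem of Kwon and Okado that the higher level $q$-oscillator representations of type $C_n^{(1)}$, $C^{(2)}(n+1)$ and $B^{(1)}(0,n)$ are irreducible, and that in the first two types they are classically irreducible with a multiplicity-free sum of Schur polynomials as character. In these two types the classical limit is a space of invariants of an orthogonal group. In the third type irreducibility comes from the identity $\check{R}(1)={\rm id}$. No crystal base, super duality or universal $R$ matrix is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be one of $C_n^{(1)}$, $C^{(2)}(n+1)$, $B^{(1)}(0,n)$, and let $U_q(X)$ be the corresponding quantum affine (super)algebra. It acts on the Fock space $\W$ of $n$ $q$-bosons. This representation and its quantum $R$ matrix go back to the work of Kuniba and Okado on the tetrahedron equation \cite{KO}. Kwon and Okado \cite{KwO} fused $s$ copies of $\W$ into a module $\W^{(s)}$, the oscillator counterpart of a Kirillov-Reshetikhin module at a spin node. Their main result \cite[Theorems 4.1, 5.1 and 5.20]{KwO} says that $\W^{(s)}$ is irreducible, and that for $X=C_n^{(1)},C^{(2)}(n+1)$ it remains irreducible over the subalgebra of finite type and has an explicit character.

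The proof in \cite{KwO} has two parts. For the character, a crystal base of $\W^{(2)}$ is built from explicit highest weight vectors, and the fusion map is studied at $q=0$ by means of tableaux. This part also quotes a semisimplicity theorem from super duality and a character formula for classical oscillator modules. For irreducibility over $U_q(X)$, the method of \cite{KKKO} is adapted, using the universal $R$ matrix on completed tensor products. Kwon, Lee and Okado \cite{KLO1,KLO2} have since placed such modules in a quantum affine version of super duality, where the construction of irreducible modules again follows \cite{KKKO}. A $q$-analogue of Howe duality on $\W^{\ot s}$ in type $C_n$ can be found in \cite{BK}.

In this paper we prove all three theorems directly. We start from the data that define $\W^{(s)}$, namely the action on $\W$ and the $R$ matrix with its spectral decomposition. Beyond this we use only linear algebra and the highest weight theory of $\gl_n$. For the odd half $\W_-$ of the Fock space in type $C_n^{(1)}$, the statement in \cite{KwO} needs a correction (Remark \ref{rem:correction}), and we prove the corrected one.

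For $X=C_n^{(1)},C^{(2)}(n+1)$ the idea is to work at $q=1$ instead of $q=0$. The module $\W^{(s)}$ is cut out of $\W^{\ot s}$ by one condition on each pair of adjacent factors. At $q=1$ each condition becomes invariance under a copy of $O(2)$, and these copies generate $O(s)$. The Gram-Schmidt process shows that the $O(s)$-invariants form an irreducible module with the required character. Hence every non-zero submodule of $\W^{(s)}$ has this character.

For $X=B^{(1)}(0,n)$ we show that the source of the fusion map is generated by its vacuum vector. We move an auxiliary copy of $\W$ through the tensor product. When its spectral parameter equals that of the first factor, this places an arbitrary vector in the first factor, and induction on $s$ applies.

Several ingredients are borrowed. The inclusion of a fused module in an intersection over adjacent pairs is from \cite{KMN}. It is used in \cite{KwO}, as are the polarization and the classical limit. Proposition \ref{prop:inv} is a known case of Howe duality \cite{Ho,CKW} (see \cite{BDV} for the Clifford algebra model), which we reprove by a standard argument of invariant theory. Deducing irreducibility of a fused module from cyclicity is the pattern of \cite{AK,Kas}. Our use of $\check{R}(1)={\rm id}$ is modeled on the solution of the quantum inverse scattering problem \cite{MT}, and the same identity underlies \cite{KKKO}. Lemma \ref{lem:borel} is an analogue of results on restriction to Borel subalgebras \cite{B,HJ}, and letting a spectral parameter tend to infinity, as in Lemma \ref{lem:generic}, is a familiar way to treat generic tensor products.

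Section \ref{sec:level one} describes $\W$, its polarization and the classical limit of its tensor powers. Section \ref{sec:fusion} recalls the fusion construction and states the irreducibility theorem. Section \ref{sec:character} treats the types $C_n^{(1)}$ and $C^{(2)}(n+1)$, and Appendix \ref{app:B} the type $B^{(1)}(0,n)$.

\section{Level one $q$-oscillator representation and its tensor powers}\label{sec:level one}

\subsection{The $U_q(X)$-module $\W$}
We follow the conventions of \cite[Sections 2 and 3]{KwO}. Let $n\ge 2$, $I=\{0,1,\dots,n\}$, and $[m]=(q^m-q^{-m})/(q-q^{-1})$ with $q$ an indeterminate. The set of odd nodes is $\emptyset$, $\{0,n\}$, $\{n\}$ and $d=1,\frac12,\frac12$ for $X=C_n^{(1)}$, $C^{(2)}(n+1)$, $B^{(1)}(0,n)$, respectively. Put $p(i)=1$ for odd nodes and $p(i)=0$ otherwise. Put $q_i=q$ for $0<i<n$. For $i=0,n$, put $q_i=q^2$ if $p(i)=0$ and $q_i=q^{1/2}$ if $p(i)=1$.

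The algebra $U=U_q(X)$ over $\Bbbk=\Q(q^d)$ has generators $e_i,f_i,k_i^{\pm1}$ $(i\in I)$. Of its relations we need only
\begin{equation}\label{eq:ef}
e_if_j\mp f_je_i=\delta_{ij}\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}},
\end{equation}
where the left side is the commutator unless both nodes are odd. With a group-like parity operator $\sigma$, the coproduct is given by $\Delta(k_i)=k_i\ot k_i$ and
\begin{equation}\label{eq:coproduct}
\begin{split}
\Delta(e_i)&=e_i\ot \sigma^{p(i)\delta_{i0}}k_i^{-1}+\sigma^{p(i)\delta_{in}}\ot e_i,\\
\Delta(f_i)&=f_i\ot \sigma^{p(i)\delta_{i0}}+\sigma^{p(i)\delta_{in}}k_i\ot f_i.
\end{split}
\end{equation}
Let $\Uo$ be the subalgebra generated by $e_i,f_i,k_i^{\pm1}$ $(i\ne0)$. It is $U_q(C_n)$ if $p(n)=0$ and $U_q(osp_{1|2n})$ if $p(n)=1$.

Let $\W$ be the $\Bbbk$-space with basis $\ket{\bm}$, $\bm=(m_1,\dots,m_n)\in\Z_{\ge0}^n$. Write $|\bm|=\sum_jm_j$, and let $\be_1,\dots,\be_n$ be the standard basis of $\Z^n$. Define
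\[
b_j\ket{\bm}=\ket{\bm-\be_j},\quad b_j^+\ket{\bm}=[m_j+1]\ket{\bm+\be_j},\quad N_j\ket{\bm}=m_j\ket{\bm},
\]
where $b_j\ket{\bm}=0$ if $m_j=0$. For a non-zero scalar $x$, the module $\W(x)$ is $\W$ with $\sigma\ket{\bm}=(-1)^{|\bm|}\ket{\bm}$ and the following action:
\begin{equation}\label{eq:action}
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|ccc}
 & e_i & f_i & k_i\\ \hline
i=0,\ p(0)=0 & xq^{-1}(b_1^+)^2/[2] & -x^{-1}q\,b_1^2/[2] & q^{2N_1+1}\\
i=0,\ p(0)=1 & xq^{-1/2}b_1^+ & x^{-1}q^{1/2}b_1 & q^{N_1+1/2}\\
0<i<n & b_{i+1}^+b_i & b_i^+b_{i+1} & q^{N_{i+1}-N_i}\\
i=n,\ p(n)=0 & -q\,b_n^2/[2] & q^{-1}(b_n^+)^2/[2] & q^{-2N_n-1}\\
i=n,\ p(n)=1 & -q^{1/2}b_n & q^{-1/2}b_n^+ & q^{-N_n-1/2}
\end{array}
\end{equation}
For $X=C_n^{(1)}$ it is the sum of the submodules $\W_+(x)$ and $\W_-(x)$ spanned by the $\ket{\bm}$ with $|\bm|$ even and odd, respectively.

We say that $\ket{\bm_1}\ot\dots\ot\ket{\bm_s}$ has weight $\mu=\bm_1+\dots+\bm_s$ and degree $|\mu|$. The weight spaces of $\W^{\ot s}$ are finite-dimensional and are the joint eigenspaces of $k_1,\dots,k_n$. So every $\Uo$-submodule $N$ is graded by weight, and in particular is stable under $\sigma$. We put $\ch N=\sum_\mu(\dim N_\mu)\,y_1^{\mu_1}\cdots y_n^{\mu_n}$.

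\subsection{Polarization}
Equip $\W$ with the non-degenerate symmetric form
\[
(\ket{\bm},\ket{\bm'})=\delta_{\bm,\bm'}\prod_{j=1}^n\frac{q^{-m_j(m_j-1)/2}}{[m_j]!},
\]
and $\W^{\ot s}$ with the product form.

\begin{lem}\label{lem:pol}
For $u\in\W(x_1)\ot\dots\ot\W(x_s)$ and $u'\in\W(x_1^{-1})\ot\dots\ot\W(x_s^{-1})$, we have
\[
(e_iu,u')=\pm q_i^{-1}(u,k_i^{-1}f_iu')\qquad(i\in I),
\]
with a sign depending only on $X$ and $i$.
\end{lem}
\begin{proof}
The adjoint of $b_j^+$ is $q^{-N_j}b_j$. Substituting this in \eqref{eq:action} gives the case $s=1$. The general case follows because $k_i$ and $\sigma$ are self-adjoint, and $\Delta(k_i^{-1}f_i)$ is obtained from $\Delta(e_i)$ by replacing $e_i$ with $k_i^{-1}f_i$.
\end{proof}

\subsection{Classical limit}\label{subsec:limit}
Let $A$ be a discrete valuation ring with fraction field $K$ and maximal ideal $\mathfrak{p}$. Let $L=\bigoplus_\mu L_\mu$, where each $L_\mu$ is a free $A$-module of finite rank. The {\em limit} $\ov{N}$ of a graded subspace $N\subset K\ot_AL$ is the image of $N\cap L$ in $L/\mathfrak{p}L$. Since $N_\mu\cap L_\mu$ is a direct summand of $L_\mu$, we have
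\begin{equation}\label{eq:dim}
\dim \ov{N}_\mu=\dim N_\mu .
\end{equation}
An operator $g$ preserving $L$ induces an operator $\ov{g}$ on $L/\mathfrak{p}L$. If $g$ also preserves $N$, then $\ov{g}$ preserves $\ov{N}$.

The {\em classical limit} is the case where $A\subset\Bbbk$ is the local ring at $q^d=1$ and $L$ is spanned by the standard basis of $\W^{\ot s}$. Here we extend scalars from $\Q$ to $\R$ after taking the limit.

Let $\ga_1,\dots,\ga_s$ be the standard basis of $\R^s$, and let $Cl_s\supset\R^s$ be the Clifford algebra with relations $\ga_a\ga_b+\ga_b\ga_a=2\delta_{ab}$. Let $\R[t]$ be the polynomial ring in $n$ vector variables $t_i=(t_{i1},\dots,t_{is})$, with gradients $\partial_i=(\partial_{i1},\dots,\partial_{is})$, and put $\xi_i=\sum_at_{ia}\ga_a$. We embed $\ov{\W^{\ot s}}$ in $\R[t]\ot Cl_s$ by sending $\ket{\bm}$ in the $a$-th factor to
\[
\frac{t_{1a}^{m_n}\,t_{2a}^{m_{n-1}}\cdots t_{na}^{m_1}}{m_n!\,m_{n-1}!\cdots m_1!}\ \ga_a^{|\bm|},
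\]
and multiplying in the order $a=1,\dots,s$. Note that $t_i$ corresponds to $\be_{n+1-i}$. Left multiplication by $\ga_a$ produces the sign given by $\sigma$ on the first $a-1$ factors. Hence \eqref{eq:coproduct} and \eqref{eq:action} give
\begin{equation}\label{eq:classical}
\begin{gathered}
\ov{e}_{n-i}=t_i\cdot\partial_{i+1},\qquad \ov{f}_{n-i}=t_{i+1}\cdot\partial_i\qquad(0<i<n),\\
(\ov{e}_n,\ov{f}_n)=
\begin{cases}
(-\frac12\,\partial_1\cdot\partial_1,\ \frac12\,t_1\cdot t_1)&\text{if }p(n)=0,\\
(-\sum_a\ga_a\partial_{1a},\ \xi_1)&\text{if }p(n)=1,
\end{cases}
\end{gathered}
\end{equation}
where $Cl_s$ acts by left multiplication.

Let $\D$ be the algebra generated by the operators \eqref{eq:classical}. Taking squares and commutators, we see that $\D$ contains all $t_i\cdot t_j$ and $\partial_i\cdot\partial_j$, and all $\xi_i$ when $p(n)=1$. It commutes with the diagonal action of $O(s)$ on $\R[t]\ot Cl_s$. The limit of the polarization is positive definite, and $\ov{e}_i$ is adjoint to $\pm\ov{f}_i$ by Lemma \ref{lem:pol}. So the orthogonal complement of a graded $\D$-submodule of $\ov{\W^{\ot s}}$ is a complementary graded $\D$-submodule.

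The operators $t_i\cdot\partial_j$ define an action of $\gl_n$. By a {\em highest weight vector of type $\la$} we mean a non-zero element which is killed by $t_i\cdot\partial_j$ for $i<j$ and is homogeneous of degree $\la_i$ in each $t_i$. Then $\la$ is a partition, and the vector generates an irreducible $\gl_n$-module whose character is the Schur polynomial $s_\la(y_1,\dots,y_n)$.

\section{Quantum $R$ matrix and the fused module}\label{sec:fusion}

From now on, $\W$ stands for $\W_+$ or $\W_-$ when $X=C_n^{(1)}$. Put $v_s=\ket{{\bf 0}}^{\ot s}$ if $\W\neq\W_-$. If $\W=\W_-$ and $s\le n$, put
\[
v_s=\sum_{w\in\mathfrak{S}_s}(-q)^{\ell(w)}\ket{\be_{n+1-w(1)}}\ot\dots\ot\ket{\be_{n+1-w(s)}}.
\]

We recall the definition of $\W^{(s)}$ from \cite[Section 4]{KwO}, which rests on \cite{KO}. The quantum $R$ matrix is a $U$-linear map $\check{R}(x/y):\W(x)\ot\W(y)\to\W(y)\ot\W(x)$ satisfying the Yang-Baxter equation. It is given by $\check{R}(z)=\sum_l\rho_l(z)P_l$. Here the $P_l$ are the projections for a decomposition $\W^{\ot2}=\bigoplus_lV_l$ into $\Uo$-modules with $V_0=\Uo v_2$, and
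\[
\rho_l(z)=
\begin{cases}
\displaystyle\prod_{j=1}^{l/2}\frac{1-q^{4j-2}z}{z-q^{4j-2}}\quad(l\in2\Z_{\ge0})&\text{for }C_n^{(1)},\\[4mm]
\displaystyle\prod_{j=1}^{l}\frac{1+(-q)^jz}{z+(-q)^j}\quad(l\in\Z_{\ge0})&\text{for }C^{(2)}(n+1),\\[4mm]
\displaystyle\prod_{\substack{1\le j\le l\\ j\equiv l\ (2)}}\frac{1-q^{2j-1}z}{z-q^{2j-1}}\quad(l\in\Z_{\ge0})&\text{for }B^{(1)}(0,n).
\end{cases}
\]
We use only the following consequences of these formulas.
\begin{itemize}
\item[(R1)] $\check{R}(z)$ has no pole at $z=q^{-2dk}$ for $k\in\Z_{\ge0}$, and $\check{R}(1)={\rm id}$.
\item[(R2)] $\check{R}(z)$ is the identity on $V_0$.
\item[(R3)] $\check{R}(q^{-2d})=P_0$ for $X=C_n^{(1)},C^{(2)}(n+1)$.
\end{itemize}

For $s\ge2$ put $x_a=q^{d(2a-s-1)}$. Composing $R$ matrices along any reduced expression of the longest element of $\mathfrak{S}_s$ gives the same $U$-linear map
\[
\check{R}_s:\W(x_1)\ot\dots\ot\W(x_s)\longrightarrow\W(x_s)\ot\dots\ot\W(x_1),
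\]
and $\W^{(s)}$ is its image.

\begin{thm}\label{thm:irr}
For $s\ge2$, the $U_q(X)$-module $\W^{(s)}$ is irreducible, except that $\W_-^{(s)}=0$ for $s>n$.
\end{thm}
\begin{proof}
For $X=C_n^{(1)},C^{(2)}(n+1)$ this is contained in Theorem \ref{thm:main}. The case $X=B^{(1)}(0,n)$ is proved in Appendix \ref{app:B}.
\end{proof}

\section{Character of $\W^{(s)}$ for types $C_n^{(1)}$ and $C^{(2)}(n+1)$}\label{sec:character}

In this section $X=C_n^{(1)}$ or $C^{(2)}(n+1)$. Let $\cP^{(s)}$ be the set of partitions $\la$ with $\ell(\la)\le\min\{n,s\}$, subject to the following condition when $X=C_n^{(1)}$: the numbers $\la_1,\dots,\la_s$, zeros included, are all even for $\W_+$ and all odd for $\W_-$. Thus $\cP^{(s)}$ is empty exactly when $\W=\W_-$ and $s>n$. The bound $\ell(\la)\le n$ only discards partitions whose Schur polynomial vanishes.

\begin{thm}\label{thm:main}
For $s\ge2$, we have
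\[
\ch\W^{(s)}=\sum_{\la\in\cP^{(s)}}s_\la(y_1,\dots,y_n).
\]
If $\cP^{(s)}\ne\emptyset$, then $\W^{(s)}$ is an irreducible $\Uo$-module.
\end{thm}

\begin{rem}\label{rem:correction}{\rm
For $\W_+$ and for type $C^{(2)}(n+1)$, this is the statement of \cite[Theorems 5.1 and 5.20]{KwO}. For $\W_-$, the sum in the arXiv version of \cite{KwO} also includes the partitions with fewer than $s$ non-zero parts, all odd. That formula contains $s_{(1)}$, so it cannot hold: $\W_-^{\ot s}$ vanishes in degrees less than $s$. The vanishing of $\W_-^{(s)}$ for $s>n$ is not noted there either. Also, the generator of $V_0\subset\W_-^{\ot2}$ is written in \cite[Section 5.1]{KwO} as $\ket{\be_n}\ot\ket{\be_n}$. By the matrix elements in \cite[Section 2.4]{KO}, that vector has eigenvalue $\rho_2$, and it is $v_2$ which has eigenvalue $\rho_0=1$.}
\end{rem}

\subsection{Reduction to adjacent factors}

\begin{lem}\label{lem:intersection}
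We have
\[
\W^{(s)}=\bigcap_{a=1}^{s-1}\W^{\ot(a-1)}\ot V_0\ot\W^{\ot(s-a-1)}.
\]
In particular, $v_s\in\W^{(s)}$ if $\cP^{(s)}\neq\emptyset$.
\end{lem}
\begin{proof}
For each $a$ we may choose the reduced expression so that the factor of $\check{R}_s$ applied last acts in the positions $a,a+1$. This factor is $\check{R}(q^{-2d})$, so (R3) shows that $\W^{(s)}$ lies in the intersection. Conversely, every factor of $\check{R}_s$ fixes the intersection pointwise by (R2).

The last claim is clear if $\W\ne\W_-$. For $\W_-$, the vectors $\ket{\be_i}\ot\ket{\be_j}-q\ket{\be_j}\ot\ket{\be_i}$ $(i>j)$ are obtained from $v_2$ by applying monomials in $f_1,\dots,f_{n-1}$, so they lie in $V_0$. For each $a$, the vector $v_s$ is a combination of tensors having one of them in the positions $a,a+1$.
\end{proof}

\subsection{Orthogonal invariants}
Let $E=\R$ for $\W_+$, $E=\R\ga_1\cdots\ga_s$ for $\W_-$, and $E=Cl_s$ for type $C^{(2)}(n+1)$, so that $\ov{\W^{\ot s}}\subset\R[t]\ot E$. Consider the graded $\D$-module
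\[
J_s=(\R[t]\ot E)^{O(s)}
\]
of $O(s)$-equivariant polynomial maps $(\R^s)^n\to E$.

\begin{prop}\label{prop:inv}
We have $\ch J_s=\sum_{\la\in\cP^{(s)}}s_\la(y_1,\dots,y_n)$. If $\cP^{(s)}\ne\emptyset$, then $J_s=\D\ov{v}_s$, and its only graded $\D$-submodules are $0$ and $J_s$.
\end{prop}
\begin{proof}
The space $J_s$ is a direct sum of finite-dimensional irreducible $\gl_n$-modules, so we determine its highest weight vectors. Let $r=\min\{n,s\}$ and $t^\circ=(\ga_1,\dots,\ga_r,0,\dots,0)\in(\R^s)^n$.

A highest weight vector $F\in J_s$ of type $\la$ is invariant under the substitutions $t_j\mapsto t_j+ct_i$ $(i<j)$. By the Gram-Schmidt process, these substitutions, rescalings of the $t_i$, and $O(s)$ carry any point with $t_1,\dots,t_r$ linearly independent to $t^\circ$. Such points are dense, so $F$ is determined by $\la$ and $F(t^\circ)$. In particular $F(t^\circ)\ne0$, which forces $\ell(\la)\le r$. For $1\le a\le s$, the reflection $\ga_a\mapsto-\ga_a$ multiplies $F(t^\circ)$ by $(-1)^{\la_a}$. Hence $F(t^\circ)$ is a multiple of $\ga_1^{\la_1}\cdots\ga_s^{\la_s}$. So each type occurs at most once, and $F(t^\circ)\in E$ gives $\la\in\cP^{(s)}$.

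Conversely, for $1\le k\le r$ and $\la\in\cP^{(s)}$ put
\[
\phi_k=\frac1{k!}\sum_{w\in\mathfrak{S}_k}(-1)^{\ell(w)}\xi_{w(1)}\cdots\xi_{w(k)},\qquad
F_\la=\phi_1^{\la_1-\la_2}\phi_2^{\la_2-\la_3}\cdots\phi_r^{\la_r}.
\]
Each $\phi_k$ is $O(s)$-equivariant, is multilinear and alternating in $t_1,\dots,t_k$, and takes the invertible value $\ga_1\cdots\ga_k$ at $t^\circ$. So $F_\la$ is a highest weight vector of type $\la$. Note that $\ov{v}_s=\phi_s$ for $\W_-$ and $\ov{v}_s=1$ otherwise, so that $\D\ov{v}_s\subset J_s$.

We claim that $F_\la\in\D\ov{v}_s$. In type $C^{(2)}(n+1)$ this holds because $\xi_i\in\D$. In type $C_n^{(1)}$, $F_\la$ is a product of squares $\phi_k^2$ times $\ov{v}_s$, and
\[
\phi_k^2=\pm\det(t_i\cdot t_j)_{1\le i,j\le k}\in\D.
\]
Indeed, both sides are invariant under the above substitutions, and they agree when $t_1,\dots,t_k$ are orthogonal. This proves the claim, and with it the character formula and $J_s=\D\ov{v}_s$.

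Finally, let $N$ be a graded submodule of $J_s$ and $N'$ its orthogonal complement in $J_s$. By the character formula, $\ov{v}_s$ spans a weight space of $J_s$. So it lies in $N$ or in $N'$, and then $N=J_s$ or $N=0$.
\end{proof}

\begin{lem}\label{lem:two}
We have $\ov{V_0}=J_2$.
\end{lem}
\begin{proof}
We have $J_2=\D\ov{v}_2\subset\ov{V_0}$. Suppose that the orthogonal complement of $J_2$ in $\ov{V_0}$ is non-zero. Choose in it a highest weight vector $F$ of minimal degree $l$, and let $\la$ be its type. By minimality, $(\partial_j\cdot\partial_k)F=0$ for all $j,k$.

We first show that $\la=(l)$ or $(1,1)$. This is clear for $l\le2$, so let $l\ge3$. In the coordinates $u_i^\pm=t_{i1}\pm\sqrt{-1}\,t_{i2}$, with derivatives $\delta_i^\pm$, we have $\partial_j\cdot\partial_k=2(\delta_j^+\delta_k^-+\delta_k^+\delta_j^-)$. Thus $\delta_i^\pm\delta_j^\pm\delta_k^\mp F$ is symmetric in $i,j$ and skew-symmetric in $j,k$, and therefore zero. So each monomial of $F$ involves only the $u_i^+$ or only the $u_i^-$. This means that $F$ lies in a sum of copies of the $\gl_n$-module $S^l(\C^n)$, whence $\la=(l)$.

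So $F$ has weight $l\be_n$ or $\be_{n-1}+\be_n$. Since $e_iv_2=0$ for $i\ne0$, the module $V_0$ is spanned by the monomials in $f_1,\dots,f_n$ applied to $v_2$. The non-zero vectors of this form in the two weights are as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & l\be_n & \be_{n-1}+\be_n\\ \hline
\W_+ & f_n^{l/2}v_2 & f_{n-1}f_nv_2\\
\W_- & \text{none} & v_2\\
C^{(2)}(n+1) & f_n^lv_2 & f_{n-1}f_n^2v_2,\ \ f_nf_{n-1}f_nv_2
\end{array}
\]
Up to non-zero scalars, their limits are $\xi_1^l$ in the first weight, and $t_1\cdot t_2$, $\phi_2$ and the pair $\xi_1\xi_2+\xi_2\xi_1$, $\xi_1\xi_2$ in the second. In each entry the limits are linearly independent and lie in $J_2$. By \eqref{eq:dim}, $\ov{V_0}$ and $J_2$ coincide in these weights. Hence $F\in J_2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $N$ be a $\Uo$-submodule of $\W^{(s)}$. By Lemmas \ref{lem:intersection} and \ref{lem:two},
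\[
\ov{N}\subset\ov{\W}^{\,\ot(a-1)}\ot J_2\ot\ov{\W}^{\,\ot(s-a-1)}\qquad(1\le a<s).
\]
The group $O(s)$ acts on $\R[t]\ot Cl_s$ by algebra automorphisms. Hence the right side is fixed pointwise by the orthogonal group of the plane $\R\ga_a+\R\ga_{a+1}$. These $s-1$ subgroups generate $O(s)$, so $\ov{N}$ is a graded $\D$-submodule of $J_s$.

If $\cP^{(s)}=\emptyset$, then $J_s=0$, and $\W^{(s)}=0$ by \eqref{eq:dim}. Otherwise $\W^{(s)}\neq0$ by Lemma \ref{lem:intersection}. For every $N\ne0$, Proposition \ref{prop:inv} gives $\ov{N}=J_s$, so that $\ch N=\ch J_s$ by \eqref{eq:dim}. Taking $N=\W^{(s)}$ gives the character formula, and it follows that $\W^{(s)}$ has no other non-zero submodule.
\qed

\appendix

\section{Irreducibility of $\W^{(s)}$ for type $B^{(1)}(0,n)$}\label{app:B}

Let $X=B^{(1)}(0,n)$, and let $U^-$ be the subalgebra generated by the $f_i$ $(i\in I)$. For $s\ge1$, let $x_1$ be an integral power of $q^{1/2}$, and put
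\[
x_a=q^{a-1}x_1,\qquad M=\W(x_1)\ot\dots\ot\W(x_s),\qquad S=Uv_s\subset M.
\]

\subsection{The submodule generated by the vacuum}
We begin with two observations.
\begin{itemize}
\item[(a)] $\W$ is generated from $\ket{{\bf 0}}$ by $e_0,\dots,e_n$. Indeed, $e_0$ creates pairs of particles in the first mode, $e_1,\dots,e_{n-1}$ move them to any other mode, and $e_n$ removes the surplus from the last mode.
\item[(b)] Suppose that a subspace of $\W\ot M$ contains $\W\ot u$ and is stable, for each $i\in I$, under an operator $g_i\ot1+g_i'\ot f_i$ with $g_i'$ invertible. Then it contains $\W\ot f_iu$ for all $i$, and by iteration $\W\ot U^-u$. The operators $\Delta(f_i)$ have this form.
\end{itemize}

\begin{lem}\label{lem:borel}
We have $S=U^-v_s$.
\end{lem}
\begin{proof}
By \eqref{eq:ef} and $e_iv_s=0$ $(i\ne0)$, it suffices to show that $e_0v_s\in U^-v_s$. Using ordinary commutators, put
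\[
H=\big[(\ad f_1)^2\cdots(\ad f_{n-1})^2(f_n^2),\ f_0\big]\in U^-.
\]
It preserves weights, so $Hv_s=cv_s$ for a scalar $c$. By \eqref{eq:classical} and $\ov{f}_0=-\frac12\partial_n\cdot\partial_n$, its classical limit is
\[
\ov{H}=2^{n-2}[\partial_n\cdot\partial_n,\ t_n\cdot t_n]=2^{n-1}(2\,t_n\cdot\partial_n+s).
\]
Thus on the finite-dimensional space $M_{2\be_1}$, which contains $e_0v_s$, the operator $H-c$ has limit $2^{n+1}{\rm id}$ and is therefore invertible. It preserves $(U^-v_s)_{2\be_1}$, and hence so does its inverse. Since $(H-c)e_0v_s=[H,e_0]v_s\in U^-v_s$ by \eqref{eq:ef}, we get $e_0v_s\in U^-v_s$.
\end{proof}

\begin{lem}\label{lem:generic}
Let $z$ be an indeterminate. Over $\Bbbk(z)$, the module $\W(z)\ot S$ is generated by $\ket{{\bf 0}}\ot v_s$.
\end{lem}
\begin{proof}
Let $N$ be the submodule generated by this vector. Take its limit $\ov{N}\subset\W\ot S$ as in Section \ref{subsec:limit}, now with $A\subset\Bbbk(z)$ the local ring at $z=\infty$ and $L=A\ot_\Bbbk(\W\ot S)$. Then $\ov{N}$ contains $\ket{{\bf 0}}\ot v_s$. It is stable under $\Delta(e_i)$ and $\Delta(f_i)$ for $i\ne0$, and under
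\[
\ov{z^{-1}\Delta(e_0)}=e_0\ot k_0^{-1},\qquad \ov{\Delta(f_0)}=k_0\ot f_0,
\]
where $e_0$ acts on the first factor as on $\W(1)$. The operators $e_0\ot k_0^{-1}$ and $\Delta(e_i)$ $(i\ne0)$ send $w\ot v_s$ to non-zero scalar multiples of $e_0w\ot v_s$ and $e_iw\ot v_s$. So $\ov{N}\supset\W\ot v_s$ by (a). By (b) and Lemma \ref{lem:borel}, $\ov{N}=\W\ot S$. Now apply \eqref{eq:dim}.
\end{proof}

\begin{prop}\label{prop:cyclic}
We have $S=M$.
\end{prop}
\begin{proof}
We use induction on $s$. The case $s=1$ is (a). For $s\ge2$, consider the $U$-linear map
\[
T(z)=\check{R}_{s,s+1}(z/x_s)\cdots\check{R}_{2,3}(z/x_2)\,\check{R}_{1,2}(z/x_1):\ \W(z)\ot M\longrightarrow M\ot\W(z),
\]
where the subscripts indicate positions. It fixes $\ket{{\bf 0}}^{\ot(s+1)}$ by (R2). So Lemma \ref{lem:generic} gives
\[
T(z)(\W(z)\ot S)\subset S\ot\W(z)
\]
over $\Bbbk(z)$. By (R1) we may put $z=x_1$, and then $\check{R}_{1,2}$ becomes the identity. For $w\in\W$, the other factors fix $w\ot\ket{{\bf 0}}^{\ot s}$ by (R2). Therefore
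\[
(w\ot v_{s-1})\ot\ket{{\bf 0}}=T(x_1)(w\ot v_s)\in S\ot\W .
\]
This says that $S\supset\W\ot v_{s-1}$, and hence $S\supset\W\ot U^-v_{s-1}$ by (b). By Lemma \ref{lem:borel} and the induction hypothesis, $U^-v_{s-1}=\W(x_2)\ot\dots\ot\W(x_s)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:irr}}
Take $x_1=q^{(1-s)/2}$. Then $\check{R}_s$ maps $M$ to $M'=\W(x_1^{-1})\ot\dots\ot\W(x_s^{-1})$ and fixes $v_s$. By Proposition \ref{prop:cyclic}, $\W^{(s)}$ is the submodule of $M'$ generated by $v_s$.

Let $N$ be any non-zero submodule of $M'$. By Lemma \ref{lem:pol} and the symmetry of the form, $N^\perp$ is a proper submodule of $M$. So $v_s\notin N^\perp$ by Proposition \ref{prop:cyclic}. Since $N$ is graded and $v_s$ spans the weight space of weight ${\bf 0}$, this means that $v_s\in N$. Thus $\W^{(s)}$ is contained in every non-zero submodule of $M'$, and so it is irreducible.
\qed

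\end{document}
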